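\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cha}{\overline{\mathfrak a^+}}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\ms}{m_{\rm s}}
\newcommand{\mm}{m_{\rm m}}
\newcommand{\ml}{m_{\rm l}}
\newcommand{\well}{\widetilde\ell}
\newcommand{\wc}{\widetilde c}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\lambda^\natural}

\begin{document}

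\title[Bounded hypergeometric functions of type $BC$]{Bounded hypergeometric functions of type $BC$\\ beyond standard multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact growth of the Heckman--Opdam hypergeometric functions of type $BC$ for every complex spectral parameter and every multiplicity with $\mm\geq0$ and $\ms+\ml>-1$. This gives a complete list of the bounded ones, and the exact range in which that list is the tube of Helgason and Johnson. In particular, we find the bounded spherical functions for all homogeneous line bundles over Hermitian symmetric spaces. We also show that a bound by one expected by Narayanan and Pasquale fails in general, and we decide when it holds for their one-parameter deformations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G/K$ be a Riemannian symmetric space of the non-compact type, with Cartan subspace $\fa$ and Weyl group $W$. For $\sigma\in\fa^*$, let $C(\sigma)$ be the convex hull of $W\sigma$ and put $T(\sigma)=C(\sigma)+i\fa^*$. Helgason and Johnson \cite{HJ} proved that the spherical function $\varphi_\la$ is bounded exactly when $\la\in T(\rho)$.

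The same question arises for the hypergeometric functions $F_\la(m)$ of Heckman and Opdam, and for spherical functions on homogeneous vector bundles. For positive multiplicities $m$ it was answered by Narayanan, Pasquale and Pusti \cite{NPP}, after partial results of R\"osler \cite{Ro}. Vector bundles lead to negative multiplicities. Indeed, for line bundles over Hermitian spaces and for several other small $K$-types, the spherical functions have the form
\[
F_{\ell,\well,\la}(m)=u^{-\ell}v^{-\well}F_\la(\ms+2\ell,\mm+2\well,\ml-2\ell),
\]
where $m=(\ms,\mm,\ml)$ is a multiplicity of type $BC$ and $u,v$ are products of hyperbolic cosines; see \cite{Sh,HS,OS,NP}.

The closest earlier work is that of Narayanan and Pasquale \cite{NP}. They extended the theorem of Helgason and Johnson to the standard multiplicities, which are those with $\mm>0$, $\ms>0$ and $\ms+2\ml>0$ \cite[Theorem 2.11]{NP}. They obtained a similar result for $F_{\ell,\well,\la}(m)$ when $m$ is nonnegative, $\ml\geq1$, $\well\geq0$, $\mm+\well>0$ and
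\begin{equation}\label{oldrange}
-\tfrac{\ms}2-1<\ell<\tfrac{\ms}2+\ml
\end{equation}
\cite[Theorem 3.7]{NP}. Their proofs need $F_\la$ to be positive for real $\la$, and the $c$-function to have no zeros on the positive chamber. For a Hermitian space, \eqref{oldrange} excludes every line bundle that carries a discrete series.

In this paper we use neither property. We work on the set
\[
\M_4=\{(\ms,\mm,\ml)\in\R^3:\ \mm\geq0,\ \ms+\ml>-1\}.
\]
It contains all the sets $\M_+,\M_0,\dots,\M_3$ of \cite{NP}, and it is the range of the Plancherel theorem of Honda, Oda and Shimeno \cite{HOS}. A short algorithm attaches to $m\in\M_4$ and $\la\in\fa_\C^*$ a point $\lan$ of $W\Re\la$, in general not dominant, and a product $P_\la$ of linear factors. We prove the following.
\begin{enumerate}
\item The order of growth of $F_\la(m)$ on the closed positive chamber is exactly $P_\la e^{\lan-\rho}$, for every complex $\la$ (Theorem \ref{thm:sharp}).
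\item This decides, for every $\la$, whether $F_\la(m)$ is bounded and whether it lies in $L^q$ (Theorem \ref{thm:bdd} and Corollary \ref{cor:Lq}).
\item The set of $\la$ for which $F_\la(m)$ is bounded equals $T(\rho)$ if and only if $\ms+2\ml\geq0$ (Theorem \ref{thm:HJ}).
\item The bounded $F_{\ell,\well,\la}(m)$ are determined for all $\ell$ and $\well$. If $\ms+2\ml>0$ and $\well\geq0$, their parameters form a finite union of tubes of various dimensions. This union is a single tube if and only if $-(\ms+\ml+1)\leq\ell\leq\ms+2\ml$ (Theorem \ref{thm:ell}).
\item The bound $|F_{\ell,\well,\la}|\leq1$ on the tube, expected in \cite[Remark 3.9]{NP}, is false in general. For $\well=0$ and $\ell$ in the closure of \eqref{oldrange}, it holds if and only if $\ell\notin\,]0,\ml-1[$ (Theorem \ref{thm:one}).
\end{enumerate}
We do not treat $\mm<0$. For non-geometric parameters we also do not decide the bound by one when $\ell$ lies outside the closure of \eqref{oldrange}, and for $\well\ne0$ we only give counterexamples to it.

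In rank one, the growth can be read off from the classical theory of Jacobi functions \cite{Ko}. In higher rank, the strings that enter the definition of $\lan$ are the discrete parameters in the Plancherel formulas of \cite{Sh,HOS}. The vanishing of the $c$-function along the associated affine subspaces is also used in those papers, which concern tempered parameters. Reaching singular parameters by differentiation goes back to Harish-Chandra and was developed in \cite{An,Sch,NPP}. Grouping an expansion along the faces of the chamber is the classical method of constant terms; see \cite{CM}. What is added here is the choice of a string for an arbitrary $\la$, together with a deformation of $(m,\la)$ along which the leading coefficients can be computed and seen to be nonzero. Positivity is replaced by a maximum principle in the complex domain.

Section \ref{sec:notation} fixes the notation, and Section \ref{sec:main} contains the estimates and the boundedness theorems. Section \ref{sec:appl} deals with the functions $F_{\ell,\well,\la}$, and Section \ref{sec:geo} with the geometric cases.

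\section{Notation and preliminaries}\label{sec:notation}

We write $\N=\{0,1,2,\dots\}$. Constants denoted by $C$ and $\varepsilon$ are positive. They may depend on $m$ and $\la$, but not on the space variable. We write $f\asymp g$ if $C^{-1}g\leq f\leq Cg$.

\subsection{Root systems}
Identify $\fa$ and $\fa^*$ with $\R^r$, with orthonormal basis $e_1,\dots,e_r$. The set $\Sigma^+$ of positive roots consists of the $e_j$, the $e_j\pm e_i$ with $i<j$, and the $2e_j$. Their multiplicities are $\ms$, $\mm$ and $\ml$, respectively. The group $W$ acts by signed permutations, and
\[
\rho(m)_j=\tfrac{\ms}2+\ml+(j-1)\mm .
\]
The simple roots are $\alpha_1=e_1$ and $\alpha_i=e_i-e_{i-1}$ for $i\geq2$. The dual basis is $\omega_i=e_i+\dots+e_r$. We put
\[
\omega_{r+1}=0,\qquad \omega=\sum_i\omega_i,\qquad \beta(x)=\min_i\alpha_i(x),\qquad \Lambda=\sum_i\N\alpha_i .
\]
The positive chamber is $\fa^+=\{0<x_1<\dots<x_r\}$. We write $\mu\preceq\nu$ if $\mu(\omega_i)\leq\nu(\omega_i)$ for all $i$. For dominant $\mu$ and $\nu$, this is equivalent to $\mu\in C(\nu)$.

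For $m\in\M_4$ set
\[
k=\tfrac{\mm}2,\qquad \gamma=\tfrac{\ms}2+\min(\ml,1),\qquad \gamma'=\tfrac{\ms}2+\max(\ml,1),\qquad \gamma_j=\gamma+2k(j-1).
\]
Then $\gamma+\gamma'=\ms+\ml+1>0$, so $\gamma'>0$. For complex $m$, the symbols $\gamma,\gamma'$ denote the numbers $\frac{\ms}2+\ml$ and $\frac{\ms}2+1$ in either order.

\subsection{Hypergeometric functions}\label{sub:hyp}
The facts in this subsection are in \cite[Part I, Chapters 1 and 4]{HS}. See also \cite[\S1]{HOS} and \cite[\S1 and Appendix A]{NP}.

Let $\mathcal R$ be the algebra generated by $1$ and the functions $(1-e^{-2\alpha})^{-1}$, $\alpha\in\Sigma^+$. It is stable under differentiation. To each homogeneous $W$-invariant polynomial $Q$ corresponds a differential operator $D_Q=Q(\partial)+\text{lower order terms}$, with coefficients in $\mathcal R$. The function $F_\la(m)$ is the unique analytic $W$-invariant solution of
\[
D_Qf=Q(\la)f\quad\text{for all }Q,\qquad f(0)=1 .
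\]
One of these equations is
\begin{equation}\label{Lap}
\Big(\Delta+\sum_{\alpha\in\Sigma^+}m_\alpha\coth\alpha\;\partial_\alpha\Big)F_\la=\big(\langle\la,\la\rangle-\langle\rho,\rho\rangle\big)F_\la .
\end{equation}
We have $F_{w\la}=F_\la$ and $F_\rho=1$. The function $F_\la(m;x)$ is holomorphic in $(m,\la,x)$ for $m$ in a complex neighbourhood of $\M_4$, $\la\in\fa^*_\C$ and $x\in\fa+iU$. Here $U$ is a ball around $0$.

Call $\la$ \emph{generic} if $\la_\alpha=\langle\la,\alpha\rangle/\langle\alpha,\alpha\rangle$ is not an integer for any root $\alpha$. For generic $\la$ and $x\in\fa^+$,
\begin{equation}\label{HC}
e^{\rho(x)}F_\la(m;x)=c_0(m)\sum_{w\in W}\wc(m;w\la)\,\Psi_{w\la}(m;x)\,e^{w\la(x)},
\end{equation}
where
\begin{equation}\label{cfun}
\wc(m;\nu)=\prod_{j=1}^r\Bigg[\frac{2^{-\nu_j}\Gamma(\nu_j)}{\Gamma(\frac{\nu_j+\gamma}2)\Gamma(\frac{\nu_j+\gamma'}2)}\prod_{i<j}\prod_{\pm}\frac{\Gamma(\frac{\nu_j\pm\nu_i}2)}{\Gamma(\frac{\nu_j\pm\nu_i}2+k)}\Bigg].
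\end{equation}
The constant $c_0(m)$ is a nowhere vanishing entire function times
\[
\prod_{j=1}^r\Gamma\big(\tfrac{\gamma+\gamma'}2+(j-1)k\big)\frac{\Gamma(jk)}{\Gamma(k)} .
\]
So it is holomorphic and nonzero near $\M_4$. The series $\Psi_\nu=\sum_{\kappa\in2\Lambda}a_\kappa(m;\nu)e^{-\kappa}$, with $a_0=1$, is a power series in the variables $z_i=e^{-2\alpha_i(x)}$. It is meromorphic in $(m,\nu,z)$ for $z$ in the unit polydisc. Its only poles are simple and lie on the hyperplanes $\nu_\alpha=n$, where $\alpha\in\Sigma^+$ and $n=1,2,\dots$.

For $\emptyset\neq J\subset\{1,\dots,r\}$, let $\fa_J$ be the span of the $\omega_j$ with $j\in J$. Let $\Sigma_J$ be the system of roots vanishing on $\fa_J$, and $W_J$ its Weyl group. It is the product of a system of type $BC$, in the coordinates of index less than $\min J$, and of systems of type $A$. Write $\wc=\wc_J\,c^J$, where $\wc_J$ collects the factors of \eqref{cfun} that belong to $\Sigma_J$. Then $c^J$ is $W_J$-invariant.

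Let $\Psi^J_\nu$ be obtained from $\Psi_\nu$ by setting $z_j=0$ for $j\in J$. The recursion for the $a_\kappa$ shows that $\Psi^J_\nu$ is the corresponding series for $\Sigma_J$. Hence
\begin{equation}\label{HJdef}
H^J(m,\nu;x)=\sum_{v\in W_J}\wc_J(m;v\nu)\,\Psi^J_{v\nu}(m;x)\,e^{v\nu(x)}\qquad(x\in\fa^+)
\end{equation}
is, up to normalization, a hypergeometric function for $\Sigma_J$. It is therefore holomorphic in $(m,\nu)$ for $m$ near $\{m\in\M_4:\mm>0\}$ and all $\nu$. Moreover,
\[
H^J(m,\nu;x+y)=e^{\nu(y)}H^J(m,\nu;x)\qquad(y\in\fa_J\cap\cha).
\]

\section{Hypergeometric functions associated with multiplicities in $\M_4$}\label{sec:main}

Throughout this section $m\in\M_4$ and $\rho=\rho(m)$.

\subsection{Strings and the $c$-function}
A \emph{string} of length $p$, where $0\leq p\leq r$, is a tuple $\xi=(\xi_1,\dots,\xi_p)$ of \emph{negative} numbers of the form
\[
\xi_j=\gamma_j+2n_j,\qquad 0=n_0\leq n_1\leq\dots\leq n_p\quad\text{integers}.
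\]
There are finitely many strings. If $\gamma\geq0$, the only one is the empty string.

The \emph{string of $\la\in\fa^*_\C$} is defined recursively. Suppose that $\xi_1,\dots,\xi_{j-1}$ have been chosen and that $j-1$ coordinates of $\la$ have been marked. Let $n_j\geq n_{j-1}$ be the least integer such that $\xi_j=\gamma_j+2n_j$ is negative and equals an unmarked coordinate up to sign. Mark one such coordinate. Stop when there is no such integer.

Let $\xi$ be the resulting string and $p$ its length. Put
\[
\E(\la)=\{\mu=(\xi,\eta)\in W\la:\ 0\leq\Re\eta_{p+1}\leq\dots\leq\Re\eta_r\}.
\]
All elements of $\E(\la)$ have the same real part, which we call $\lan$. Its coordinates are nondecreasing. By construction, if $(\xi,\eta)\in\E(\la)$, then no $-\eta_j$ is of either of the forms
\begin{equation}\label{greedy}
\gamma_i+2n\quad(i\leq p,\ n_{i-1}\leq n<n_i),\qquad\qquad\gamma_{p+1}+2n<0\quad(n\geq n_p),
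\end{equation}
with $n$ an integer.

Let $\Sigma^\flat$ consist of the following roots:
\begin{itemize}
\item the $\pm e_j\pm e_i$ with $p<i<j$, provided that $\mm>0$;
\item the $\pm e_j$ with $j>p$, provided that $\gamma_{p+1}+2n_p\notin-2\N$.
\end{itemize}
For $\mu\in\E(\la)$ and $x\in\cha$ set
\[
\Sigma_\mu^+=\{\alpha\in\Sigma^\flat\cap\Sigma^+:\langle\alpha,\mu\rangle=0\},\quad
\pi_\mu=\prod_{\alpha\in\Sigma_\mu^+}\alpha,\quad
P_\la(x)=\max_{\mu\in\E(\la)}\prod_{\alpha\in\Sigma^+_\mu}(1+\alpha(x)).
\]

For the rest of this subsection assume that $\mm>0$. Then $\xi_1<\dots<\xi_p$. For small $t\in\C$, let $m^t$ be the multiplicity obtained by replacing $(k,\gamma,\gamma')$ with $(k+t,\gamma-2pt,\gamma')$. This replaces $\gamma_j$ with $\gamma_j-2(p+1-j)t$; in particular, $\gamma_{p+1}$ does not move. Put $\xi^t_j=\xi_j-2(p+1-j)t$. We study $\wc(m^t;\cdot)$ at the points $(\xi^t,\zeta)$, with $\zeta\in\C^{r-p}$. The polynomial $\pi_\mu$ depends only on $\zeta$.

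Let $W^*$ be the set of $w\in W$ such that $we_i\in\{e_1,\dots,e_r\}$ for all $i\leq p$.

\begin{Lemma}\label{lem:c}
Let $\mu=(\xi,\eta)\in\E(\la)$.
\begin{enumerate}
\item[(a)] If $(\xi^t,\zeta)$ is generic and $w\notin W^*$, then $\wc(m^t;w(\xi^t,\zeta))=0$.
\item[(b)] The function $\pi_\mu(\zeta)\,\wc(m^t;\xi^t,\zeta)$ is holomorphic and nonzero at $(t,\zeta)=(0,\eta)$.
\item[(c)] For $J\neq\emptyset$, the function $\pi_\mu(\zeta)\,c^J(m^t;\xi^t,\zeta)$ is holomorphic at $(0,\eta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the formulas below we omit the superscript $t$ from $k$, $\gamma_j$ and $\xi_j$.

(a) The numerators in \eqref{cfun} are finite at a generic point. Let $j\leq p$ be the first index such that $w$ changes the sign of $\xi_j$. If $j=1$, the denominator contains $\Gamma(\frac{\gamma-\xi_1}2)=\Gamma(-n_1)$. If $j>1$, it contains $\Gamma(\frac{\xi_{j-1}-\xi_j}2+k)=\Gamma(n_{j-1}-n_j)$. In both cases the argument is a pole of $\Gamma$.

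(b) For $0\leq q\leq p$ put
\[
\psi_q(s)=\frac{2^{-s}\Gamma(s)}{\Gamma(\frac{s+\gamma}2)\Gamma(\frac{s+\gamma'}2)}\prod_{i=1}^q\prod_\pm\frac{\Gamma(\frac{s\pm\xi_i}2)}{\Gamma(\frac{s\pm\xi_i}2+k)} .
\]
Since $\xi_i+2k=\gamma_{i+1}+2n_i$, the factors with the sign $+$ telescope. We obtain $\psi_q=A_qB_qQ_q$, where
\begin{gather*}
A_q(s)=\frac{2^{-s}}{\Gamma(\frac{s+\gamma'}2)}\prod_{i=1}^q\frac{\Gamma(\frac{s-\xi_i}2)}{\Gamma(\frac{s-\xi_i}2+k)},\qquad
B_q(s)=\frac{\Gamma(s)}{\Gamma(\frac{s+\gamma_{q+1}}2+n_q)},\\
Q_q(s)=\prod_{i=1}^q\ \prod_{n=n_{i-1}}^{n_i-1}\frac{s+\gamma_i+2n}2 .
\end{gather*}
Let $C_j$ be the $j$-th bracket in \eqref{cfun}, evaluated at $(\xi^t,\zeta)$.

If $j=q+1\leq p$, then $C_j=\psi_q(s)$ with $s=\xi_{q+1}$. Here $B_q(s)=(s-1)\cdots(s-d)$, where $d=n_{q+1}-n_q$. At $t=0$ we have $s<0$, so all the linear factors of $B_q$ and $Q_q$ are negative. We also have $s-\xi_i>0$ for $i\leq q$, and $s+\gamma'\geq\gamma+\gamma'>0$. Thus $C_j$ is holomorphic and nonzero at $t=0$.

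If $j>p$, then $C_j$ is the product of $\psi_p(\zeta_j)$ and of the quotients $\Gamma(s)/\Gamma(s+k)$ with $s=\frac12(\zeta_j\pm\zeta_i)$ and $p<i<j$. At $(0,\eta)$ we have $\Re s\geq0$. So each quotient is a nonvanishing holomorphic function, divided by $s$ if $\eta_j\pm\eta_i=0$.

It remains to consider $\psi_p$ near $\eta_j$. The factor $A_p$ is holomorphic and nonzero there because $\Re\eta_j\geq0$. So is $Q_p$, by the first half of \eqref{greedy}. The function $B_p$ does not depend on $t$. If $\eta_j\neq0$, it is holomorphic and nonzero at $\eta_j$, by the second half of \eqref{greedy}. At $0$ it has a simple pole if $\gamma_{p+1}+2n_p\notin-2\N$, and it is holomorphic and nonzero otherwise. The linear denominators that we have found are exactly the factors of $\pi_\mu$. This proves (b).

(c) The function $\wc_J$ is the product of the $C_j$ with $j<\min J$ and of quotients $\Gamma(s)/\Gamma(s+k)$, where $s$ equals $\frac12(\mu_j-\mu_i)$ at $(0,\eta)$ for some $i<j$. There $\Re s\geq0$. By the above, $1/\wc_J$ is holomorphic at $(0,\eta)$. Now apply (b).
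\end{proof}

Let $W^\natural$ be the group of elements of $W$ that fix $e_1,\dots,e_p$ and $\lan$. It acts transitively on $\E(\la)$. Let $W_\mu$ be the stabilizer of $\mu$ in $W^\natural$. The next lemma is a form of Harish-Chandra's differentiation argument.

\begin{Lemma}\label{lem:av}
Let $\mu=(\xi,\eta)\in\E(\la)$, and let $g(t,\zeta)$ be holomorphic near $(0,\eta)$. Then
\[
\sum_{v\in W_\mu}\frac{g(t,v\zeta)}{\pi_\mu(v\zeta)}\,e^{(\xi^t,v\zeta)(y)}
\]
is holomorphic near $(0,\eta)$. Its value at this point is $(d(\partial)\pi_\mu)(y)\,e^{\mu(y)}$, for a polynomial $d$ such that $d(0)$ is a positive multiple of $g(0,\eta)$.
\end{Lemma}

\begin{proof}
The group $W_\mu$ preserves the reduced root system $\pm\Sigma^+_\mu$ and contains its reflections. So $\pi_\mu\circ v=\chi(v)\pi_\mu$, where $\chi$ is a character equal to $-1$ on these reflections. Put $g_y=g\,e^{(\xi^t,\zeta)(y)}$. The function $\sum_v\chi(v)g_y(t,v\zeta)$ is skew under these reflections. It therefore equals $\pi_\mu f$ with $f$ holomorphic, and $f$ is the sum in the statement.

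Apply $\pi_\mu(\partial_\zeta)$ at $(0,\eta)$. Since $\pi_\mu$ is homogeneous in $\zeta-\eta$, we get
\[
\big(\pi_\mu(\partial)\pi_\mu\big)f(0,\eta)=|W_\mu|\,\big(\pi_\mu(\partial_\zeta)g_y\big)(0,\eta).
\]
The constant $\pi_\mu(\partial)\pi_\mu$ is positive, and Leibniz' rule gives the result.
\end{proof}

\subsection{Asymptotics}
Let $E$ be the span of the functions $(d(\partial)\pi_\mu)e^\mu$, where $\mu\in\E(\la)$ and $d$ is a polynomial. This space is finite dimensional and invariant under translations. Each derivative of $\pi_\mu$ is a linear combination of subproducts of $\pi_\mu$. Hence every element of $E$ is $O(P_\la e^{\lan})$ on $\cha$.

\begin{Thm}\label{thm:asym}
Let $m\in\M_4$, $\la\in\fa_\C^*$ and $x_0\in\fa^+$. There are polynomials $b_\mu=d_\mu(\partial)\pi_\mu$, with $d_\mu(0)\neq0$, such that for all $x\in x_0+\cha$
\[
\Big|e^{\rho(x)}F_\la(m;x)-\sum_{\mu\in\E(\la)}b_\mu(x)e^{\mu(x)}\Big|\leq Ce^{-\varepsilon\beta(x)}P_\la(x)\,e^{\lan(x)}.
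\]
\end{Thm}

\begin{proof}
We may suppose that $\la=(\xi,\eta)\in\E(\la)$. In Steps I--IV we assume that $\mm>0$. This includes the rank one case, where $\mm$ plays no role.

\smallskip
\emph{Step I: an expansion.} Let $\la^t$ have the coordinates $\xi_j^t$ for $j\leq p$ and $\eta_j+2jt$ for $j>p$. For each root $\alpha$, the affine function $t\mapsto\la^t_\alpha$ is not constant. So $\la^t$ is generic for all small $t\neq0$. Denote by $\CT$ the constant term of a Laurent series in $t$. By holomorphy, \eqref{HC} and Lemma \ref{lem:c}(a),
\[
e^{\rho}F_\la(m)=\CT\ c_0(m^t)\sum_{w\in W^*}\wc(m^t;w\la^t)\,\Psi_{w\la^t}(m^t)\,e^{w\la^t}\qquad\text{on }\fa^+.
\]
There is an $N$ such that each $t^N\wc(m^t;w\la^t)\Psi_{w\la^t}(m^t)$ is holomorphic for $t$ near $0$ and $z$ in the unit polydisc. Expanding $e^{w\la^t}$ in powers of $t$, we find
\begin{equation}\label{series}
e^{\rho}F_\la(m)=\sum_{w\in W^*}\sum_{\kappa\in2\Lambda}b_{w,\kappa}\,e^{w\la-\kappa}.
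\end{equation}
The $b_{w,\kappa}$ are polynomials of degree at most $N$, and $\sum_\kappa\|b_{w,\kappa}\|e^{-\kappa(x_0)}<\infty$ for any norm on such polynomials.

\smallskip
\emph{Step II: the exponents.} Let $w\in W^*$. The vector $w\lan$ is obtained by permuting the coordinates of $\lan$ and changing the signs of some nonnegative ones. As the coordinates of $\lan$ are nondecreasing, $w\lan\preceq\lan$.

Define the \emph{type} of the term $(w,\kappa)$ as the set of $j$ such that $(w\lan-\kappa)(\omega_j)=\lan(\omega_j)$. For $j$ outside the type, the left side is at most $\lan(\omega_j)-2\varepsilon$, with $\varepsilon$ independent of $(w,\kappa)$. Let $R_J$ be the sum of the terms of type $J$ in \eqref{series}, and put $S_J=\sum_{J'\supset J}R_{J'}$. The terms of $S_J$ are those with $\kappa(\omega_j)=0$ and $w\lan(\omega_j)=\lan(\omega_j)$ for all $j\in J$.

Let $J\neq\emptyset$. We claim that $w\in W^*$ satisfies the last condition if and only if $w\in W_JW^\natural$. The ``if'' part holds because $W_J$ fixes $\fa_J$. Conversely, equality at $j$ forces the last $r-j+1$ coordinates of $w\lan$ to be a permutation of those of $\lan$, and the sign changes there can affect only zeros. Choose $v\in W_J$ that undoes the sign changes in the positions less than $\min J$ and then sorts each block. Then $vw\in W^*$ and $vw\lan=\lan$. The first $p$ coordinates of $\lan$ are distinct and negative, and the others are nonnegative. So $vw$ fixes $e_1,\dots,e_p$, that is, $vw\in W^\natural$.

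\smallskip
\emph{Step III: constant terms.} Let $J\neq\emptyset$. By Step II,
\[
S_J=\CT\ c_0(m^t)\sum_{w\in W_JW^\natural}\wc(m^t;w\la^t)\,\Psi^J_{w\la^t}(m^t)\,e^{w\la^t},
\]
since the terms with $w\notin W^*$ vanish. We sum over $W_J$ first and use \eqref{HJdef}. For $x\in\fa^+$ and $y\in\fa_J\cap\cha$, this gives
\[
S_J(x+y)=\frac1{|W_J\cap W^\natural|}\,\CT\ c_0(m^t)\sum_{w\in W^\natural}c^J(m^t;w\la^t)\,H^J(m^t,w\la^t;x)\,e^{w\la^t(y)}.
\]
Split the sum according to the value $\mu=w\la\in\E(\la)$. To each part apply Lemma \ref{lem:av} with $g=c_0\,\pi_\mu\,c^JH^J$, which is holomorphic by Lemma \ref{lem:c}(c). It follows that $y\mapsto S_J(x+y)$ is the restriction to $\fa_J\cap\cha$ of an element of $E$. The same is then true of
\[
R_J=\sum_{J'\supset J}(-1)^{|J'\setminus J|}S_{J'},
\]
because $\fa_J\subset\fa_{J'}$.

For $J=\{1,\dots,r\}$ we have $R_J=S_J=\CT\,c_0(m^t)\sum_{w\in W^\natural}\wc(m^t;w\la^t)e^{w\la^t}$. By Lemmas \ref{lem:c}(b) and \ref{lem:av}, this is $\sum_\mu b_\mu e^\mu$ with $b_\mu$ as in the statement.

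\smallskip
\emph{Step IV: the remainder.} Let $J\neq\{1,\dots,r\}$. Write $x=x_0+x'+y$, where $x'$ is a nonnegative combination of the $\omega_i$ with $i\notin J$, and $y\in\fa_J\cap\cha$. Let $K_J$ be the set of the $\sum_{j\in J}s_j\omega_j$ with $0\leq s_j\leq1$. The convergence in Step I and the gap in Step II give
\[
\sup_{y'\in K_J}|R_J(x_0+x'+y')|\leq C(1+|x'|)^N\exp\Big(\lan(x')-2\varepsilon\sum_{i\notin J}\alpha_i(x')\Big).
\]
The supremum over $K_J$ is a norm on the finite dimensional space $E|_{\fa_J}$. Hence
\[
|f(y)|\leq C\,P_\la(y)e^{\lan(y)}\sup_{K_J}|f|\qquad(f\in E).
\]
By Step III this inequality applies to $y\mapsto R_J(x_0+x'+y)$. For $J=\emptyset$ it is not needed. We obtain
\[
|R_J(x)|\leq C\exp\Big(-\varepsilon\sum_{i\notin J}\alpha_i(x)\Big)P_\la(x)e^{\lan(x)}.
\]
Summing over $J$ completes the proof for $\mm>0$.

\smallskip
\emph{Step V: the case $\mm=0$.} The system now separates, and
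\[
F_\la(x)=\frac1{r!}\sum_{s\in S_r}\prod_{j=1}^r\phi_{\la_{s(j)}}(x_j),
\]
where $\phi$ is the function of rank one. Let $\nu_j$ be the rank one quantity $(\la_j)^\natural$. The string of $\la$ takes up all the coordinates that equal a negative element of $\gamma+2\N$ up to sign. So $\lan$ is the nondecreasing rearrangement of $\nu$. Also, $\pi_\mu=\prod_{\mu_j=0}x_j$ if $\gamma\notin-2\N$, and $\pi_\mu=1$ otherwise.

Insert the rank one result in each factor. The permutations with $\nu_{s(1)}\leq\dots\leq\nu_{s(r)}$ give the main term, with an error of the required size. In it, the coefficient of $e^\mu$ is a positive multiple of the product of the rank one polynomials $b_{\mu_j}(x_j)$, so it has the required form.

After multiplication by $e^\rho$, the term of an arbitrary $s$ is $O(M_s)$, where $M_s=\prod_jP_{\la_{s(j)}}(x_j)e^{\nu_{s(j)}x_j}$. Suppose that $\nu_{s(j-1)}>\nu_{s(j)}$, and let $s'$ be obtained by exchanging $s(j-1)$ and $s(j)$. Then
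\[
M_s\leq(1+\alpha_j(x))e^{-2\varepsilon\alpha_j(x)}M_{s'}\leq Ce^{-\varepsilon\beta(x)}M_{s'}.
\]
Sorting $s$ by such exchanges shows that its term belongs to the remainder.
\end{proof}

\subsection{Sharp estimates}
The following lemma carries estimates from the interior of the chamber to its walls. It takes the place of the Harnack principle of \cite{Sch,NP}, which needs positivity. Its proof is in Appendix \ref{app:wall}.

\begin{Lemma}\label{lem:wall}
For all $x\in\cha$ we have $|F_\la(x)|\leq C\sup_{|y|\leq1/2}|F_\la(x+\omega+y)|$.
\end{Lemma}

Since $F_\la$ may have zeros, the lower bound in the next theorem is stated in the mean.

\begin{Thm}\label{thm:sharp}
Let $m\in\M_4$ and $\la\in\fa^*_\C$, and put $\Theta_\la=P_\la e^{\lan-\rho}$. There are $n\geq2$ and $C>0$ such that, for all $x\in\cha$,
\[
|F_\la(m;x)|\leq C\,\Theta_\la(x)\qquad\text{and}\qquad\int_{|y|\leq1}|F_\la(m;x+n\omega+y)|\,dy\geq C^{-1}\Theta_\la(x).
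\]
\end{Thm}

\begin{proof}
Bounded translations within $\cha$ change $\Theta_\la$ by bounded factors. The points $x+\omega+y$ in Lemma \ref{lem:wall} lie in $\frac14\omega+\cha$. So the upper bound follows from that lemma and Theorem \ref{thm:asym}.

Let $f=\sum_\mu b_\mu e^\mu\in E$. Since $d_\mu(0)\neq0$, there is a polynomial $d'_\mu$ with $d'_\mu(\partial)b_\mu=\pi_\mu$. Consider the linear form on $E$ that applies $d'_\mu(\partial)$ to the coefficient of $e^\mu$ and evaluates the result at $0$. On the translate $f(x'+\cdot)$ it takes the value $\pi_\mu(x')e^{\mu(x')}$. As $E$ is finite dimensional, for $\beta(x')\geq2$ we get
\[
\int_{|y|\leq1}|f(x'+y)|\,dy\geq C^{-1}\max_\mu\pi_\mu(x')\,e^{\lan(x')}\asymp P_\la(x')e^{\lan(x')}.
\]
Take $x'=x+n\omega$. The remainder in Theorem \ref{thm:asym} contributes at most $Ce^{-\varepsilon n}P_\la(x')e^{\lan(x')}$, which is absorbed when $n$ is large.
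\end{proof}

For standard $m$ and real $\la$, the function $\Theta_\la$ is the one that appears in \cite[Theorem 3.4]{NPP} and \cite[Theorem 2.10]{NP}.

\begin{Cor}\label{cor:Lq}
Let $1\leq q<\infty$ and $\delta_m=\prod_{\alpha\in\Sigma^+}|\sinh\alpha|^{m_\alpha}$. Then $F_\la(m)\in L^q(\fa,\delta_m\,dx)$ if and only if $\lan(\omega_i)<(1-\frac2q)\rho(\omega_i)$ for all $i$.
\end{Cor}

\begin{proof}
On $\fa^+$ we have $\delta_m\leq Ce^{2\rho}\prod_j(1-e^{-2x_j})^{\ms+\ml}$, and $\ms+\ml>-1$. Away from the walls, $\delta_m\asymp e^{2\rho}$. By Theorem \ref{thm:sharp} and H\"older's inequality, $F_\la\in L^q$ if and only if $\Theta_\la^qe^{2\rho}$ is integrable on $\fa^+$.
\end{proof}

For $q=2$ the condition says that the string of $\la$ has length $r$. This case is due to Honda, Oda and Shimeno \cite{HOS}.

\subsection{Bounded hypergeometric functions}
Let $I(\la)$ be the set of indices $i$ such that $\alpha(\omega_i)>0$ for some $\mu\in\E(\la)$ and some $\alpha\in\Sigma_\mu^+$. It is empty when $\la$ is regular.

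\begin{Thm}\label{thm:bdd}
Let $m\in\M_4$, $\la\in\fa_\C^*$ and $\sigma\in\fa^*$. The function $e^{\rho-\sigma}F_\la(m)$ is bounded on $\cha$ if and only if
\begin{equation}\label{crit}
\lan(\omega_i)\leq\sigma(\omega_i)\quad\text{for all }i,\quad\text{with strict inequality for }i\in I(\la).
\end{equation}
In particular, $F_\la(m)$ is bounded if and only if \eqref{crit} holds with $\sigma=\rho$.
\end{Thm}

\begin{proof}
By Theorem \ref{thm:sharp}, the function is bounded if and only if $P_\la e^{\lan-\sigma}$ is bounded. The weight $P_\la\geq1$ depends only on the $\alpha_i(x)$ with $i\in I(\la)$, and it has polynomial growth. It is unbounded along $\R_+\omega_i$ for each $i\in I(\la)$.
\end{proof}

For dominant $\sigma$ the criterion has a geometric form. Put
\begin{equation}\label{Bset}
B(m,\sigma)=\bigcup_{p=0}^r\ \bigcup_{\xi}\ W\cdot\big(\{\xi\}\times T(\sigma_{p+1},\dots,\sigma_r)\big).
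\end{equation}
Here $\xi$ runs over all the strings of length $p$, and the tube is taken for the Weyl group of rank $r-p$. The term $p=0$ is $T(\sigma)$.

\begin{Prop}\label{prop:tubes}
Suppose that $0<\sigma_1\leq\dots\leq\sigma_r$, with strict inequalities if $\mm>0$. Then \eqref{crit} holds if and only if $\la\in B(m,\sigma)$. Moreover, $B(m,\sigma)=T(\sigma)$ if and only if $\gamma\geq-\sigma_1$.
\end{Prop}

\begin{proof}
We first show that the strictness in \eqref{crit} is automatic. Suppose that $\lan\preceq\sigma$, with equality at $i$. Comparison with the inequalities at $i\pm1$ gives $\lan_i\geq\sigma_i>0$ and, if $i\geq2$, $\lan_{i-1}\leq\sigma_{i-1}$. Suppose that $\alpha\in\Sigma_\mu^+$ and $\alpha(\omega_i)>0$. If $\alpha=e_j$ or $\alpha=e_j+e_l$ with $l<j$, then $j\geq i$ and $\lan_j=0$. This contradicts $\lan_i>0$. If $\alpha=e_j-e_l$, then $\mm>0$, $l<i\leq j$ and $\lan_l=\lan_j$. This contradicts $\lan_{i-1}\leq\sigma_{i-1}<\sigma_i\leq\lan_i$. Hence $i\notin I(\la)$.

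If $\lan\preceq\sigma$ and $(\xi,\eta)\in\E(\la)$, then $\eta\in T(\sigma_{p+1},\dots,\sigma_r)$. So $\la\in B(m,\sigma)$.

Conversely, let $\la=(\xi',\eta')$, where $\xi'$ is any string of length $q$ and $\eta'\in T(\sigma_{q+1},\dots,\sigma_r)$. Let $\xi$ be the string of $\la$. We claim that $p\geq q$ and $\xi_j\leq\xi'_j$ for $j\leq q$. If $\mm=0$, this holds because $\xi'$ is a subsequence of $\xi$. If $\mm>0$, we use induction on $j$. From $\xi_{j-1}\leq\xi'_{j-1}<\xi'_j$ we see that the coordinate $\xi'_j$ is still unmarked at step $j$. It is admissible at that step, because $n'_j\geq n'_{j-1}\geq n_{j-1}$. This proves the claim.

Therefore, for every $s\geq0$,
\[
\#\{j:\lan_j>s\}=\#\{j:|\Re\la_j|>s\}-\#\{j:|\xi_j|>s\}\leq\#\{j:|\Re\eta'_j|>s\}.
\]
So $\lan$ is coordinatewise at most the dominant conjugate of $(0,\dots,0,\Re\eta')$. It follows that $\lan\preceq\sigma$.

If $\gamma\geq-\sigma_1$, every string satisfies $|\xi_j|\leq\sigma_j$, so each term of \eqref{Bset} lies in $T(\sigma)$. If $\gamma<-\sigma_1$, the point $(\gamma,\sigma_2,\dots,\sigma_r)$ belongs to $B(m,\sigma)$. It is not in $T(\sigma)$, because the sum of the moduli of its coordinates exceeds $\sigma(\omega_1)$.
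\end{proof}

We can now give the exact range of validity of \cite[Theorem 2.11]{NP}.

\begin{Thm}\label{thm:HJ}
Let $m\in\M_4$. The set of $\la$ for which $F_\la(m)$ is bounded equals $T(\rho(m))$ if and only if $\ms+2\ml\geq0$.
\end{Thm}

\begin{proof}
Recall that $\rho_1=\frac{\ms}2+\ml$ is one of $\gamma,\gamma'$, and that $\gamma+\gamma'>0$. If $\rho_1>0$, it follows that $\gamma>-\rho_1$, and Proposition \ref{prop:tubes} applies with $\sigma=\rho$.

If $\rho_1=0$, then $\gamma=0$. So $\lan$ is the dominant conjugate of $\Re\la$, and $\Sigma^\flat$ contains no root $e_j$. We must show that $\lan\preceq\rho$ implies strict inequality at each $i\in I(\la)$. If $\mm=0$, then $I(\la)$ is empty. If $\mm>0$ and $i\geq2$, the first paragraph of the preceding proof applies. If $1\in I(\la)$, then some $\Sigma^+_\mu$ contains a root $e_j+e_l$. Then $\lan_1=\lan_2=0$, and $\lan(\omega_1)=\lan(\omega_3)\leq\rho(\omega_3)<\rho(\omega_1)$.

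If $\rho_1<0$, take $\la=\rho+i\omega_1\in T(\rho)$. It has no real coordinate, so its string is empty. Hence $\lan(\omega_1)=\sum_j|\rho_j|>\rho(\omega_1)$, and $F_\la$ is unbounded.
\end{proof}

\begin{Ex}
Let $r=2$ and $m=(4,2,-3)$. Then $\rho=(-1,1)$, and the only nonempty string is $(-1)$. By Theorem \ref{thm:bdd}, $F_\la$ is bounded exactly when $\la$ is conjugate to $(1,\eta)$ with $|\Re\eta|\leq1$, or when $\la=(is,it)$ with $s,t$ real and $st(s^2-t^2)\neq0$. This set is not closed. So the strictness in \eqref{crit} cannot be omitted in general.
\end{Ex}

\section{Applications and developments}\label{sec:appl}

\subsection{Bounded $(\ell,\well)$-hypergeometric functions}
Let $m\in\M_4$, $\ell\in\R$ and $\well\geq-\mm/2$. Then the multiplicity $m(\ell,\well)=(\ms+2\ell,\mm+2\well,\ml-2\ell)$ belongs to $\M_4$. Following \cite{NP}, put
\begin{gather*}
u(x)=\prod_j\cosh x_j,\qquad v(x)=\prod_{i<j}\cosh(x_j-x_i)\cosh(x_j+x_i),\\
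F_{\ell,\well,\la}(m)=u^{-\ell}v^{-\well}F_\la(m(\ell,\well)),\qquad\sigma=\rho(m(0,2\well)).
\end{gather*}
Thus $\sigma_j=\frac{\ms}2+\ml+(j-1)(\mm+4\well)$. The strings for $m(\ell,\well)$ are the tuples of negative numbers
\[
\xi_j=\tfrac{\ms}2+\min(\ml-\ell,1+\ell)+(j-1)(\mm+2\well)+2n_j,\qquad0\leq n_1\leq\dots\leq n_p .
\]

\begin{Thm}\label{thm:ell}
\begin{enumerate}
\item[(a)] The function $F_{\ell,\well,\la}(m)$ is bounded if and only if \eqref{crit} holds, where $\lan$ and $I(\la)$ are computed for $m(\ell,\well)$.
\item[(b)] Suppose that $\ms+2\ml>0$ and $\well\geq0$. Then, for every $\ell\in\R$, the function $F_{\ell,\well,\la}(m)$ is bounded if and only if $\la\in B(m(\ell,\well),\sigma)$. This set equals $T(\sigma)$ if and only if
\[
-(\ms+\ml+1)\leq\ell\leq\ms+2\ml .
\]
\end{enumerate}
\end{Thm}

\begin{proof}
On $\cha$ we have $u\asymp e^{\sum x_j}$ and $v\asymp e^{\sum2(j-1)x_j}$. Hence $u^{-\ell}v^{-\well}\asymp e^{\rho(m(\ell,\well))-\sigma}$, and (a) is Theorem \ref{thm:bdd}. Under the hypotheses of (b), Proposition \ref{prop:tubes} applies to $m(\ell,\well)$ and $\sigma$. The condition $\gamma\geq-\sigma_1$ reads $\frac{\ms}2+\min(\ml-\ell,1+\ell)\geq-\frac{\ms}2-\ml$, which is the stated range.
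\end{proof}

When $\ms\geq0$ and $\ml\geq1$, this range contains the closure of \eqref{oldrange}. In particular it contains the endpoint $\ell=\frac{\ms}2+\ml$, which was left open in higher rank in \cite[Remark 3.8]{NP}.

\subsection{The bound by one}
We use two results of \cite{NP}. First, suppose that $m'_{\rm m}\geq0$, $m'_{\rm s}\geq0$ and $m'_{\rm s}+2m'_{\rm l}\geq0$. Then, by \cite[Propositions 2.1 and 2.5]{NP},
\begin{equation}\label{pos}
F_{\Re\la}(m')>0\qquad\text{and}\qquad|F_\la(m')|\leq F_{\Re\la}(m').
\end{equation}
Second, by \cite[\S3.3]{NP},
\begin{equation}\label{sym}
F_{\ell,\well,\la}(m)=F_{\ell^*,\well,\la}(m),\qquad\text{where }\ell^*=\ml-1-\ell .
\end{equation}

\begin{Thm}\label{thm:one}
Let $\ms\geq0$, $\mm\geq0$, $\ml\geq1$ and $-\frac{\ms}2-1\leq\ell\leq\frac{\ms}2+\ml$. The inequality $|F_{\ell,0,\la}(m;x)|\leq1$ holds for all $\la\in T(\rho(m))$ and $x\in\fa$ if and only if $\ell\notin\,]0,\ml-1[$.
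\end{Thm}

\begin{proof}
Suppose that $\ell\notin\,]0,\ml-1[$. By \eqref{sym} we may assume that $\ell\geq\ml-1$, so that $\ell^*\leq0\leq\ell$. Then \eqref{pos} holds for $m'=m(\ell,0)$. By the three lines theorem, $\la\mapsto\log F_\la(m';x)$ is convex on $\fa^*$. (For nonnegative multiplicities this convexity is in \cite{MS}.) It is also $W$-invariant. Hence $|F_{\ell,0,\la}|\leq F_{\ell,0,\rho(m)}$ for all $\la\in T(\rho(m))$.

Fix $x$ and consider the convex function
\[
\psi(s)=\log F_{\rho(m')+s\omega_1}(m';x)-s\log u(x).
\]
We have $\psi(0)=0$. Since $\rho(m')+(\ell-\ell^*)\omega_1=\rho(m(\ell^*,0))$, the symmetry \eqref{sym} gives $\psi(\ell-\ell^*)=0$. Now $0\leq\ell\leq\ell-\ell^*$, so $\psi(\ell)\leq0$. As $\rho(m')+\ell\omega_1=\rho(m)$, this says that $F_{\ell,0,\rho(m)}(m;x)\leq1$.

If $0<\ell<\ml-1$, then $F_{\ell,0,\rho(m)}(m;x)>1$ for small $x\neq0$, by \eqref{taylor1} below.
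\end{proof}

\begin{Rem}
The bound by one can also fail because of $\well$, even when $\ml=1$. For $r=2$, $\ell=0$ and $\well>1+\frac{\ms}2$, formula \eqref{taylor2} shows that $F_{0,\well,\sigma}(m;x)>1$ for small $x\neq0$.
\end{Rem}

\section{Some geometric cases}\label{sec:geo}

\subsection{Line bundles over Hermitian symmetric spaces}
Let $G/K$ be an irreducible Hermitian symmetric space of the non-compact type, with root multiplicities $m=(\ms,\mm,1)$. Let $\tau_\ell$ be a unitary character of $K$, normalized as in \cite[\S4.1]{NP}. All real $\ell$ occur on the universal cover. The $\tau_\ell$-spherical function $\varphi_{\ell,\la}$ restricts on $\fa$ to $F_{\ell,0,\la}(m)$; see \cite{Sh,HS}. So Theorem \ref{thm:ell} gives the following result, which was obtained for $|\ell|<\frac{\ms}2+1$ in \cite[Corollary 4.2]{NP}.

\begin{Cor}
Let $\ell\in\R$. The function $\varphi_{\ell,\la}$ is bounded if and only if $\la$ is conjugate under $W$ to
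\[
\big(\rho_1-|\ell|+2n_1,\ \dots,\ \rho_p-|\ell|+2n_p,\ \eta\big),\qquad\eta\in T(\rho_{p+1},\dots,\rho_r),
\]
for some $0\leq p\leq r$ and some integers $0\leq n_1\leq\dots\leq n_p$ for which the first $p$ entries are negative. These parameters form the tube $T(\rho)$ if and only if $|\ell|\leq\ms+2$.
\end{Cor}

When $G$ has finite centre, the bounded $\varphi_{\ell,\la}$ are the characters of the Banach algebra $L^1(G//K;\tau_\ell)$. So the corollary determines its spectrum. Since characters have norm at most one, all these functions are bounded by one.

\begin{Ex}
Let $G={\rm Sp}(2,\R)$ and $\ell=5$, so that $\rho=(1,2)$. Up to $W$, the bounded spherical functions are given by the tube $T(1,2)$, by the two strips $\{(2,\eta):|\Re\eta|\leq2\}$ and $\{(4,\eta):|\Re\eta|\leq2\}$, and by the isolated point $(3,4)$.
\end{Ex}

\subsection{Other small $K$-types}
In \cite[\S4.2]{NP}, the spherical functions for the other small $K$-types of type $BC$ in \cite{OS} are written as $F_{\ell,\well,\la}(m)$, with $\ms+2\ml>0$, $\well\geq0$ and $\sigma=\rho_{G/K}$. Theorem \ref{thm:ell}(b) therefore applies to all of them.

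In higher rank they occur for $\mathfrak g=\mathfrak{so}(n,r)$ with $n>r\geq3$. There $m=(0,0,n-r)$, $\well=\frac12$, and $\ell$ is $0$ or $n-r$. The second value is the endpoint excluded from \eqref{oldrange}. For both values, the bounded spherical functions are exactly those with $\la\in T(\rho_{G/K})$.

\appendix

\section{An estimate near the walls}\label{app:wall}

We prove Lemma \ref{lem:wall}. Let $\mathbf f$ be the vector of all the derivatives of $F_\la$ of order at most $r^2$. It is holomorphic on $\fa+iU$. The group $W$ contains $r^2$ reflections. So every homogeneous polynomial of degree $r^2+1$ lies in the ideal generated by the homogeneous invariants of positive degree. Differentiating the equations $D_QF_\la=Q(\la)F_\la$, we obtain
\[
\partial_\omega\mathbf f=A\,\mathbf f,
\]
where the matrix $A$ has entries in $\mathcal R$.

Choose $0<\delta\leq\frac1{2r}$ with $\delta\omega\in U$, and let $x\in\cha$. The functions $s\mapsto\alpha(x+s\omega)$, for $\alpha\in\Sigma^+$, have at most $r^2$ distinct zeros, all in $]-\infty,0]$. Hence there is an $n\in\{1,\dots,r^2+1\}$ such that $-n$ is at distance at least $\frac12$ from all of them.

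Consider the rectangle $-n\leq\Re s\leq1$, $|\Im s|\leq\delta$. Recall that $1\leq\alpha(\omega)\leq2r$ for $\alpha\in\Sigma^+$. On the boundary of the rectangle we therefore have
\[
|\alpha(x+s\omega)|\geq\delta\qquad\text{and}\qquad|\Im\alpha(x+s\omega)|\leq1\qquad(\alpha\in\Sigma^+).
\]
So $A(x+s\omega)$ is bounded there, uniformly in $x$. Gronwall's inequality along the boundary gives $\|\mathbf f(x+s\omega)\|\leq C\|\mathbf f(x+\omega)\|$ for every boundary point $s$. By the maximum principle, the same bound holds at $s=0$.

Finally, the coefficients of the elliptic equation \eqref{Lap} and all their derivatives are bounded on $\frac14\omega+\cha$. Interior estimates then give
\[
\|\mathbf f(x+\omega)\|\leq C\sup_{|y|\leq1/2}|F_\la(x+\omega+y)|,
\]
with $C$ independent of $x$. This proves the lemma.

\section{Some computations}

Let $m'=m(\ell,\well)$ and
\[
N=r+\sum_{\alpha\in\Sigma^+}m'_\alpha=r\big(1+\ms+\ml+(r-1)m'_{\rm m}\big).
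\]
By $W$-invariance and \eqref{Lap},
\[
F_\la(m';x)=1+\frac{\langle\la,\la\rangle-|\rho(m')|^2}{2N}\,|x|^2+O(|x|^4).
\]
We also have $u^\ell v^{\well}=1+\big(\frac\ell2+(r-1)\well\big)|x|^2+O(|x|^4)$.

If $\well=0$, then $|\rho(m)|^2-|\rho(m')|^2=r\ell\big(\ms+2\ml+(r-1)\mm-\ell\big)$. Hence
\begin{equation}\label{taylor1}
F_{\ell,0,\rho(m)}(m;x)=1+\frac{r\ell(\ml-1-\ell)}{2N}\,|x|^2+O(|x|^4).
\end{equation}
If $r=2$ and $\ell=0$, then $|\sigma|^2-|\rho(m')|^2=4\well\big(\frac{\ms}2+\ml+m'_{\rm m}+\well\big)$. Hence
\begin{equation}\label{taylor2}
F_{0,\well,\sigma}(m;x)=1+\frac{\well\,(2\well-2-\ms)}{N}\,|x|^2+O(|x|^4).
\end{equation}

\end{document}
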